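# String Topology and Wilson Loops by Integration along the Fibre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo, Fröhlich and Pedrini showed that generalized Wilson loops for $GL(n,\mathbb C)$ turn the Chas–Sullivan string bracket into the Poisson or BV bracket of a topological field theory. We give a short, finite-dimensional proof. A Wilson loop averaged over small diffeomorphisms has a smooth gradient, which is a fibre integral of the holonomy. The theorem then follows from Fubini's theorem. The argument covers all dimensions, all degrees and all field configurations, and it determines the sign.

## 1 Introduction

The purpose of this paper is to simplify the proof of a theorem of Cattaneo, Fröhlich and Pedrini [1], which realizes the string bracket of Chas and Sullivan [2] in a topological field theory.

The theory lives on an oriented $d$-manifold $M$ without boundary, compact or not. Its fields are matrix-valued forms $C$ of mixed degree. Functionals of $C$ carry a bracket, of Poisson type for even $d$ and of Batalin–Vilkovisky type for odd $d$. The Chern–Simons action defines a differential $\delta$, with cohomology $H^*_\delta$. The trace of the generalized holonomy is a form $\mathsf h$ on the loop space $\mathsf LM$, and it can be integrated over cycles of the string homology $\mathcal H_*M=H_*^{S^1}(\mathsf LM)$.

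**Theorem** [1]. *Take $G=GL(n,\mathbb C)$ in its standard representation, and any flat connection $A$ on $M\times G$. For all $a,\bar a\in\mathcal H_*M$,*

$$\Big\{\int_a\mathsf h\,;\int_{\bar a}\mathsf h\Big\}=\int_{\{a;\bar a\}}\mathsf h\tag{1}$$

*in $H^*_\delta$. For transversal representatives, (1) holds between the functionals themselves, at every field $C$.*

The gradient of a Wilson loop is a distribution supported on the strings, so the left side of (1) needs an interpretation. In [1] it is evaluated by multiplying delta functions. We replace $\int_{\bar a}\mathsf h$ by an average that has the same class in $H_\delta^*$ and a smooth gradient. The identity in $H^*_\delta$ then involves no limit. The identity of functionals is obtained by removing the average.

For surfaces and flat fields the theorem is due to Goldman [3]. The proof in [1] computes both functional derivatives in local coordinates. It recognizes in their product a current on the space of pairs of strings, shows that this current represents the intersecting pairs, and joins two traces by a Casimir identity.

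Abbaspour and Zeinalian [4] gave another proof for closed $M$, even $d$ and classes of even degree, with the fields restricted to solutions of the Maurer–Cartan equation. They use symplectic reduction, de Rham theory on $\mathsf LM$ and Poincaré duality with local coefficients. With Tradler [5], they rederived this version through cyclic cohomology, taking the geometric input from a theorem of Merkulov [6]. Related results obtained by homotopical algebra or configuration space integrals are in [7, 8, 9].

We keep Goldman's plan of varying a holonomy, intersecting and concatenating. In particular, formula (9) below is an off-shell version of the description of Hamiltonian vector fields in [3, 4]. The averaging is modelled on de Rham's regularization of currents [10] and on the de Rham chains of Fukaya [11] and Irie [12]. Smearing singular observables before taking their bracket is also a familiar device; see for instance [13].

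Our contribution is to combine these ideas so that the proof needs only a linear differential equation and integration along the fibre. It uses no currents or coordinates on string space, no Casimir identity, no moduli space and no duality theorem. From string topology we take only the definition of the bracket.

Sections 2 and 3 fix the setting. Sections 4 and 5 each establish one property of the holonomy, and Section 6 deduces the theorem. The Appendix proves that Wilson loops are observables.

## 2 The field theory

We first state our conventions, and then write the bracket as a directional derivative.

### 2.1 Conventions

Forms have coefficients in a finite-dimensional supercommutative algebra $\mathcal E$, to which odd generators may be adjoined. They are graded by total parity $|\cdot|$. Derivatives, contractions and integrals act from the left, so constants in $\mathcal E$ are taken out on the right.

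(For arbitrary $\mathcal E$ the holonomy is a formal series in $C$. Its terms of order at most $k$ are covered by taking the field $\lambda C$ and the finite-dimensional algebra that its coefficients generate modulo $\lambda^{k+1}$.)

Manifolds other than $M$ may have corners. By a *submersion* $p:Y\to Y'$ we mean a map that is locally a projection $N\times Y'\to Y'$. If $Y'$ has no boundary, this says that $p$ is submersive on every face. We orient with the fibre first. If $p$ is proper on the support of $\omega$, the fibre integral $p_!\omega$ is a smooth form. For compactly supported $\omega$,

$$\int_Y\omega\,p^*\omega'=\int_{Y'}(p_!\omega)\,\omega'.\tag{2}$$

Moreover, $p_!$ commutes with pull-back along any smooth map into $Y'$. In product coordinates the last statement is immediate, and (2) is Fubini's theorem.

### 2.2 The bracket and the differential

A *field* is an odd form $C$ on $M$ with values in $\mathfrak g=\mathfrak{gl}(n,\mathbb C)$. For an $\mathcal E$-valued functional $O$ and an odd $\eta$, put

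$$O'(\eta)=\frac{d}{d\lambda}\Big|_{\lambda=0}O(C+\lambda\eta).$$

Extend this to even $\eta$ by $O'(\eta\varepsilon)=O'(\eta)\varepsilon$, where $\varepsilon$ is a new odd generator. The *gradient* and the *bracket* are defined by

$$\bar O'(\eta)=\int_M\operatorname{tr}(\eta\,\nabla\bar O)\quad(\eta\text{ odd}),\qquad\qquad\{O;\bar O\}=O'(\nabla\bar O).\tag{3}$$

The bracket makes sense as soon as $\nabla\bar O$ is a smooth form.

To compare with [1], write $C=\sum dx^I C_I^\alpha T_\alpha$ and $\kappa_{\alpha\beta}=\operatorname{tr}(T_\alpha T_\beta)$. Let $dx^I$ have degree $k$, with $dx^Idx^J=dx^1\cdots dx^d$. Since $\eta\,dx^I=(-1)^kdx^I\eta$, definition (3) gives

$$\{C^\alpha_I(x);C^\beta_J(y)\}=(-1)^k\kappa^{\alpha\beta}\delta^{(d)}(x-y).$$

This is the component formula of [1, §2.3], which we use to fix the overall sign.

The action $S=\int_M\operatorname{tr}(\frac12Cd_AC+\frac13C^3)$ has gradient

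$$F=d_AC+C^2=d(A+C)+(A+C)^2$$

with respect to compactly supported variations. By graded antisymmetry of the bracket, the differential is

$$\delta O=\{S;O\}=(-1)^{|O|+d+1}O'(F).\tag{4}$$

## 3 Families of strings

This section describes chains of strings by finite-dimensional data.

A *family* $a$ of dimension $i$ consists of a principal $\mathbb R/\mathbb Z$-bundle $\pi:E\to K$ over a compact oriented $i$-manifold with corners, and a smooth map $f:E\to M$. Its strings are the restrictions of $f$ to the fibres. We write $R_t$ for the circle action on $E$ and $X$ for its generator. In a local trivialization one sees that

$$\int_0^1R_s^*\,\iota_X\omega\;ds=\pi^*\pi_!\,\omega.\tag{5}$$

String homology is the homology of $\mathsf LM\times_{S^1}ES^1$. A smooth singular simplex $K$ in this space comes with a circle bundle $E\to K$ and an equivariant map $E\to\mathsf LM$. Evaluating loops at $0$ gives $f$. Cycles are therefore finite linear combinations of families whose boundary faces cancel. We work with single families and extend all constructions linearly.

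## 4 The holonomy and its variation

Here we show that the derivative of a Wilson loop is given by the holonomy itself.

Given a family and a field, put $B=f^*(A+C)$ and $b=\iota_XB$. The matrix entries of $b$ are even, so they commute with all forms. Define even matrix-valued forms $U_t$ on $E$ by

$$\partial_tU_t=U_t\,R_t^*b,\qquad U_0=1,\tag{6}$$

and put $U=U_1$. At each point of $E$ this is a linear equation in a finite-dimensional algebra. Hence $U_t$ exists for all $t$, is invertible, and depends smoothly on all parameters.

Expanding $U$ in powers of $C$ gives the Dyson series that defines the generalized holonomy in [1]. Thus $U$ is that holonomy, pulled back by the map $E\to\mathsf LM$ which sends $e$ to the loop $t\mapsto f(R_te)$.

Uniqueness for (6) gives $\iota_XU_t=0$ and $U_{s+t}=U_s\,R_s^*U_t$. As $R_1$ is the identity, $U_sR_s^*U=U_{s+1}=UU_s$, that is,

$$R_s^*U=U_s^{-1}UU_s.\tag{7}$$

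So $\operatorname{tr}U$ is horizontal and invariant, and equals $\pi^*\mathsf h$ for a form $\mathsf h$ on $K$. The *generalized Wilson loop* is the functional

$$W_a=\int_a\mathsf h:=\int_K\mathsf h.$$

It has the parity of $i$.

Let $D$ be either the exterior derivative or the derivative in a parameter on which $C$ depends. From (6),

$$\partial_t\big((DU_t)U_t^{-1}\big)=U_t\,(R_t^*Db)\,U_t^{-1}.$$

Integrate over $[0,1]$, multiply by $U$, take the trace and use (7):

$$D\operatorname{tr}U=\int_0^1R_s^*\operatorname{tr}(U\,Db)\,ds.\tag{8}$$

For the variation $C+\lambda\eta$ we have $\operatorname{tr}(U\,Db)=\iota_X\operatorname{tr}(Uf^*\eta)$. By (5), the variation of $\mathsf h$ is $\pi_!\operatorname{tr}(Uf^*\eta)$. Therefore

$$W_a'(\eta)=\int_E\operatorname{tr}(U\,f^*\eta).\tag{9}$$

Both sides are right $\mathcal E$-linear, so this holds for $\eta$ of either parity.

The choice $D=d$ gives, as shown in the Appendix,

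$$\delta W_a=(-1)^{i+d}\,W_{\partial a}.\tag{10}$$

Hence $a\mapsto W_a$ induces a map $\mathcal H_*M\to H^*_\delta$.

## 5 The string bracket

We recall the bracket in terms of families and compute its Wilson loop. Barred symbols refer to a second family $\bar a$, of dimension $\bar\imath$.

Call $a$ and $\bar a$ *transversal* if $f$ and $\bar f$ are transversal on every pair of faces. In that case

$$Z=\{(e,\bar e)\in E\times\bar E:\ f(e)=\bar f(\bar e)\}$$

is a compact manifold with corners, of dimension $i+\bar\imath+2-d$. Its points are pairs of strings with a chosen intersection. Fix a smooth monotone $\nu:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. The family $\{a;\bar a\}$ is the trivial circle bundle over $Z$, with the map

$$(t,e,\bar e)\longmapsto\begin{cases}f(R_{\nu(2t)}e),&0\le t\le\frac12,\\ \bar f(R_{\nu(2t-1)}\bar e),&\frac12\le t\le1.\end{cases}$$

In oriented coordinates on $M$, a volume form $\zeta$ on $Z$ is declared positive when

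$$(-1)^{\bar\imath(d+i)+i}\;d(f^1-\bar f^1)\cdots d(f^d-\bar f^d)\;\zeta\tag{11}$$

is positive on $E\times\bar E$. This is the orientation of [1, §5]. The exponent $\bar\imath(d+i)$ appears in the definition there, and the extra $i$ comes from reordering $S^1\times\bar S^1\times K\times\bar K$ as $E\times\bar E$.

Any two classes have transversal representatives, and this construction applied to them defines the string bracket [2]. See [14] for a detailed account of such transversal intersections of chains of loops.

If $\bar f$ is locally a projection $N\times M\to M$, then $Z$ is locally $N\times E$. As oriented manifolds,

$$Z=(-1)^q\,N\times E,\qquad q=\dim N=\bar\imath+1-d.\tag{12}$$

To see this, put $\zeta=\mathrm{vol}_N\mathrm{vol}_E$ in (11). The terms containing some $df^\mu$ vanish. What remains is $\mathrm{vol}_E\mathrm{vol}_{\bar E}$, with sign exponent

$$\bar\imath(d+i)+i+d+dq+(i+1)(\bar\imath+1)\equiv q\pmod2.$$

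Now write (6) for the family $\{a;\bar a\}$ and restrict it to $\{0\}\times Z$. We leave pull-backs to $Z$ understood. For $t\le\frac12$ the coefficient is $2\nu'(2t)R^*_{\nu(2t)}b$, so the solution is $U_{\nu(2t)}$. Likewise, for $t\ge\frac12$ the solution is $U\,\bar U_{\nu(2t-1)}$. At $t=1$ we obtain

$$W_{\{a;\bar a\}}=\int_Z\operatorname{tr}(U\bar U).\tag{13}$$

## 6 The homomorphism from string homology to observables

We now prove the theorem, by applying (9) once to each argument of the bracket. Let $a$ and $\bar a$ be transversal.

**Step 1. The averaged Wilson loop has a smooth gradient.**

Choose an even number of compactly supported vector fields $\xi_1,\dots,\xi_{2m}$ that span $TM$ along the compact image of $\bar a$. Let $\varphi_v$ be the time-one flow of $\sum v_j\xi_j$, and let $\bar a_v$ be $\bar a$ with $\bar f$ replaced by $\varphi_v\circ\bar f$.

Take a small ball $V\subset\mathbb R^{2m}$ around $0$. By compactness, every $\bar a_v$ with $v\in V$ is transversal to $a$. The map

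$$g:V\times\bar E\to M,\qquad g(v,\bar e)=\varphi_v(\bar f(\bar e)),$$

is a submersion, because its $v$-derivative is onto at $v=0$, and hence for small $v$. Let $\hat U$ be the holonomy (6) formed with $g$. It restricts on $\{v\}\times\bar E$ to the holonomy $\bar U^v$ of $\bar a_v$.

Choose a nonnegative, compactly supported top form $\chi$ on $V$ of integral $1$, and set

$$W^\chi_{\bar a}=\int_V\chi\;W_{\bar a_v}.$$

Since $\dim V$ is even, the positions of $V$ and $\chi$ in a product do not affect signs. By (9) and (2),

$$(W^\chi_{\bar a})'(\eta)=\int_{V\times\bar E}\operatorname{tr}(\chi\hat U\,g^*\eta)=\int_M\operatorname{tr}\big(g_!(\chi\hat U)\,\eta\big).$$

The form $g_!(\chi\hat U)$ has the parity of the fibre dimension $q$ of $g$. Moving the odd form $\eta$ to the left and comparing with (3), we find

$$\nabla W^\chi_{\bar a}=(-1)^q\,g_!(\chi\hat U).\tag{14}$$

This form is smooth. It takes values in $\mathfrak g$ because $\mathfrak g$ contains all matrices, and this is the only place where we use $G=GL(n,\mathbb C)$.

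**Step 2. The bracket with the average is the average of the brackets.**

Consider

$$\hat Z=\{(e,v,\bar e):\ f(e)=g(v,\bar e)\},$$

oriented by (11). We integrate over $\hat Z$ in two ways.

The projection $\hat Z\to E$ is the pull-back of the submersion $g$ along $f$. Hence (9), (14) and (2) give

$$\{W_a;W^\chi_{\bar a}\}=(-1)^q\int_E\operatorname{tr}\big(U\,f^*g_!(\chi\hat U)\big)=\int_{\hat Z}\chi\operatorname{tr}(U\hat U).$$

The sign has been absorbed by (12).

The projection $\hat Z\to V$ is a proper submersion, since each $\bar a_v$ is transversal to $a$. Its oriented fibre $Z_v$ is the base of the family $\{a;\bar a_v\}$. Hence (2) and (13) give

$$\{W_a;W^\chi_{\bar a}\}=\int_V\chi\int_{Z_v}\operatorname{tr}(U\bar U^v)=\int_V\chi\;W_{\{a;\bar a_v\}}.\tag{15}$$

**Step 3. The average can be removed.**

Let $c_v$ stand for either $\bar a_v$ or $\{a;\bar a_v\}$. The functional $W_{c_v}$ is a fibre integral, so it is smooth in $v$. As the support of $\chi$ shrinks to $0$, the average $W_{\bar a}^\chi$ tends to $W_{\bar a}$, and (15) yields

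$$\{W_a;W_{\bar a}\}:=\lim\,\{W_a;W^\chi_{\bar a}\}=W_{\{a;\bar a\}}.$$

This holds at every $C$ and for all choices made in Step 1. It is the second assertion of the theorem.

Now let $a$ and $\bar a$ be cycles. The cycles $c_{sv}$, $0\le s\le1$, sweep out a chain $c_{[0,v]}$ with boundary $c_v-c_0$, and its Wilson loop is smooth in $v$. By (10),

$$\int_V\chi\,W_{c_v}-W_{c_0}=\pm\,\delta\int_V\chi\,W_{c_{[0,v]}}.$$

So $W^\chi_{\bar a}$ represents the class $\int_{\bar a}\mathsf h$, and the right side of (15) represents $\int_{\{a;\bar a\}}\mathsf h$. Equation (15) is therefore (1) in $H^*_\delta$. $\quad\Box$

By the Leibniz rule, $a_1\cdots a_k\mapsto W_{a_1}\cdots W_{a_k}$ then preserves brackets on the whole symmetric algebra $S(\mathcal H_*M)$. This is the super-Poisson or Gerstenhaber homomorphism of [1, §7].

The limit in Step 3 also agrees with reading (1) as a product of distributions. If we replace $\hat U$ in (14) by the $v$-independent form $\bar U$, we obtain a mollification of the distribution $\nabla W_{\bar a}$ at fixed $C$. Step 2 then gives $\int_V\chi\int_{Z_v}\operatorname{tr}(U\bar U)$, which has the same limit.

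## 7 Outlook

We point out two extensions that the proof gives directly.

First, Steps 1 and 2 use neither the flatness of $A$ nor the assumption that $a$ and $\bar a$ are cycles. The identity of functionals therefore holds for any connection on $M\times G$ and any transversal chains.

Second, let $\mathfrak g\subset\mathfrak{gl}(n,\mathbb C)$ be a Lie subalgebra on which the trace form is nondegenerate, and let $P$ be the orthogonal projection onto it. Then (14) holds with $P\hat U$ in place of $\hat U$, and the bracket becomes $\int_Z\operatorname{tr}(U\,P\bar U)$. For the orthogonal and symplectic algebras $P\bar U=\frac12(\bar U-\bar U^{-1})$, so

$$\{W_a;W_{\bar a}\}=\frac12\int_Z\big(\operatorname{tr}(U\bar U)-\operatorname{tr}(U\bar U^{-1})\big).$$

This is the off-shell counterpart of the formulas for unoriented loops in [3, 4].

## Appendix. Wilson loops are observables

Identity (10) is known from [15, 1]. We derive it from (8), so that the proof is self-contained.

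We have $f^*F=dB+B^2$ and $\iota_X(B^2)=bB-Bb$. Cartan's formula therefore gives

$$db=L_XB+bB-Bb-\iota_Xf^*F.$$

Differentiating (7) at $s=0$ gives $L_XU=Ub-bU$. Together these imply

$$\operatorname{tr}(U\,db)=L_X\operatorname{tr}(UB)-\iota_X\operatorname{tr}(Uf^*F).$$

Insert this in (8) with $D=d$. The first term averages to zero over the circle, so (5) gives $d\mathsf h=-\pi_!\operatorname{tr}(Uf^*F)$. By Stokes' theorem and (9), $W_{\partial a}=-W_a'(F)$. With (4), this is (10).
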